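\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\R{{\mathbb R}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}

\begin{document}

\title{A short proof of the characterization of\\ inscribable stacked polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gonska and Ziegler proved that a stacked polytope is inscribable exactly if its dual tree
has maximal degree at most~$3$. We give a short elementary proof, in which one affine identity
reduces the obstruction in every dimension to an angle count for five tetrahedra.
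\end{abstract}

\section{Introduction}

\begin{quote}
\emph{Why should a sphere allow three simplices to be stacked onto a given one, but never four,
whatever the dimension?}
\end{quote}
In dimension~$3$ the obstruction is classical. Steiner \cite{Steiner} asked in 1832 which
polytopes can be realized with their vertices on a sphere. Steinitz \cite{Steinitz} found the first
ones that cannot, among them the tetrahedron with a vertex stacked onto each of its four facets.
His proof is a count of angles. Later Hodgson, Rivin \& Smith \cite{HRS} characterized the
inscribable $3$-polytopes by linear conditions on hyperbolic dihedral angles.
No such criterion is known in higher dimensions (see the survey by Padrol \& Ziegler \cite{PZ}),
but for stacked polytopes Gonska \& Ziegler \cite{GZ} found the complete answer;
it also appears in Gonska's thesis \cite{Gonska}.

\begin{theorem}[Gonska \& Ziegler]\label{thm:polytopes}
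A stacked polytope is inscribable if and only if no node of its dual tree has more than three neighbors.
\end{theorem}

They also state the result in terms of Delaunay triangulations.

\begin{theorem}[Gonska \& Ziegler]\label{thm:Delaunay}
For $d\ge3$, a multiple stellar subdivision of a $(d-1)$-simplex is isomorphic to a Delaunay
triangulation if and only if, among the $d$ simplices created in each subdivision step,
at most two are subdivided again.
\end{theorem}

The original proof, which is the only one we know of, works with Delaunay triangulations.
Its main part is the ``only if'' direction \cite[Sect.~4]{GZ}. There an auxiliary point is
constructed and located with respect to all circumspheres, which takes two lemmas and three cases.
The configuration is then inverted in this point, the image is identified as a new Delaunay
triangulation, and this is projected to a plane, where an angle count applies.

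Here we stay with the polytope and treat four neighbors of a simplex in the same way.
Each of them is replaced by a point of the sphere in one common $3$-dimensional subspace.
A single affine identity (Lemma~\ref{lem:descent}) shows that the convexity conditions survive,
and then the angles of five tetrahedra yield $6\pi<6\pi$.
The proof of Theorem~\ref{thm:polytopes} needs no Delaunay theory, no inversion and no case
analysis, and it does not assume Steinitz's result.
For the ``if'' direction we write down the new vertices explicitly.

Several ingredients are not new. The idea of placing two new vertices close to a simple vertex, on
opposite sides of it, comes from \cite[Sect.~3]{GZ}. The plan of reducing the obstruction to dimension~$3$
is also from \cite{GZ}, whose auxiliary point corresponds under stereographic projection to one of
our four points. The simplification lies in using all four, which makes the rest of that reduction
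unnecessary. The final count is a polar form of Steinitz's argument
(compare \cite[Sect.~13.5]{Gruenbaum} and \cite[Sect.~1]{PZ}).
Chen \& Padrol \cite{CP} have used face figures and sums of hyperbolic dihedral angles to
obstruct other kinds of scribability for stacked polytopes.

\section{Stacked polytopes and their Delaunay counterparts}

\subsection{Inscribable polytopes}

A $d$-polytope in $\R^d$ is \emph{inscribed} if some sphere contains all its vertices, and
\emph{inscribable} if its combinatorial type has an inscribed realization.
Every polygon is inscribable, and a triangle has only three sides, so
Theorem~\ref{thm:polytopes} is trivial for $d=2$. From now on $d\ge3$.

\subsection{Stacked polytopes}

A point is \emph{beneath} a facet of a polytope $P$ if it lies strictly on the same side of the facet
hyperplane as the interior of~$P$, and \emph{beyond} the facet if it lies strictly on the other side.
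Let $P$ be simplicial, and let $p$ be beyond one facet $F$ and beneath all others.
Passing to $\conv(P\cup\{p\})$ is called \emph{stacking} $p$ onto~$F$.
It glues the simplex $\conv(F\cup\{p\})$ to~$P$. In the list of facets, it replaces $F$ by the
$d$ other facets of this simplex \cite[Sect.~5.2]{Gruenbaum}.

\begin{definition}[stacked polytope, dual tree]
A \emph{stacked} $d$-polytope arises from a $d$-simplex by repeated stacking.
The initial simplex and the simplices glued to it triangulate the polytope.
These $d$-simplices are the nodes of the \emph{dual tree}, in which two of them are adjacent
if they share a facet.
\end{definition}

The following two properties hold for a simplex, and each stacking preserves them.
\begin{itemize}
\item[(S1)] Every $(d-2)$-face of the triangulation is a face of the polytope.
A $(d-1)$-face is a facet of the polytope exactly if it lies in only one $d$-simplex.
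\item[(S2)] The $d$-simplices that contain a given vertex form a subtree of the dual tree.
\end{itemize}
Choose any node as the root. Every other simplex has exactly one vertex that is not in its
parent, which we call its \emph{tip}. By (S2), the tip lies only in that simplex and in descendants of it.
So we may rebuild the triangulation from the root in any order that puts parents before children,
and each simplex will bring its tip as a new vertex. By (S1), any sequence of stackings that follows
this pattern produces a polytope of the same combinatorial type.

\subsection{Stereographic projection}

A \emph{stellar subdivision} step replaces one $(d-1)$-simplex of a triangulation in $\R^{d-1}$ by the
$d$ simplices that join an interior point to its facets. A \emph{multiple stellar subdivision} of a
simplex is the result of one or more such steps. A triangulation of the convex hull of a finite set
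$W$, with vertex set~$W$, is \emph{Delaunay} if for each of its $(d-1)$-simplices all other points
of $W$ lie strictly outside the circumsphere.

We recall the classical correspondence of Brown \cite{Brown}.
Let $W\subset\R^{d-1}$ be finite and affinely spanning. Lift it to a sphere in $\R^d$ by inverse
stereographic projection from a point~$N$, and let $P$ be the convex hull of $N$ and the lifted points.
Then the facets of $P$ that miss $N$ correspond to the subsets of $W$ that span $\R^{d-1}$ and are cut out by a
sphere with no point of $W$ inside. The facets through $N$ correspond to the facets of $\conv(W)$.

\begin{proof}[Proof that Theorem~\ref{thm:polytopes} implies Theorem~\ref{thm:Delaunay}]
Let $\mathcal T$ be a multiple stellar subdivision of~$\sigma$. Start with a pyramid over $\sigma$
with apex~$N$, and for each subdivision step stack onto the corresponding facet.
This gives a stacked polytope $Q$ whose boundary complex consists of $\mathcal T$ and the cone with
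apex $N$ over $\partial\sigma$. The pyramid is a leaf of the dual tree. Every other node belongs to
a subdivision step, and its degree is one more than the number of simplices from this step that are
subdivided again.

If $Q$ has an inscribed realization, then projection from the vertex $N$ gives a Delaunay triangulation
isomorphic to~$\mathcal T$. Conversely, suppose that a Delaunay triangulation with vertex set $W$ is
isomorphic to~$\mathcal T$. Then exactly $d$ points of $W$ lie on the boundary of $\conv(W)$.
Hence $\conv(W)$ is a simplex, and the lifted polytope $P$ is an inscribed realization of~$Q$.
\end{proof}

\section{Dual degree at most 3 suffices}\label{sec:sufficiency}

The ``if'' part of Theorem~\ref{thm:polytopes} rests on the following step.
A vertex of a $d$-polytope is \emph{simple} if it lies in exactly $d$ facets.

\begin{proposition}\label{prop:two}
Let $P$ be a simplicial $d$-polytope inscribed in a sphere~$S$, and let $F_1,F_2$ be two facets at a
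simple vertex~$c$. Then one can stack a point of $S$ onto $F_1$, and after that a point of $S$ onto~$F_2$.
\end{proposition}

\begin{proof}
Take $c$ as the origin. Then $S$ has an equation $\|y\|^2=\ell(y)$, where $\|\cdot\|$ is the Euclidean
norm and $\ell$ is linear. Let $F_1,\dots,F_d$ be the facets at~$c$. Choose linear coordinates
$y_1,\dots,y_d$ such that $y_i$ vanishes on $F_i$ and is nonnegative on~$P$.
Each positive coordinate axis contains a neighbor of~$c$, at which $\ell$ is positive.
So after rescaling the coordinates we have $\ell=y_1+\dots+y_d$. For $0<\eps<1$ put
\[
a_1=(\eps-1,\ \eps+1,\ \eps,\dots,\eps),\qquad
a_2=(\eps+1,\ \eps-1,\ \eps,\dots,\eps),\qquad
p_i=\frac{d\eps}{\|a_i\|^2}\,a_i .
\]
Since $\ell(a_i)=d\eps$, the points $p_1,p_2$ lie on~$S$. They tend to $c$ as $\eps\to0$, so for small
$\eps$ they are beneath all facets that miss~$c$. The signs of the coordinates then show that $p_i$ is
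beyond $F_i$ and beneath all other facets of~$P$.

Stack $p_1$ onto~$F_1$. It remains to see that $p_2$ is beneath the new facets, all of which contain~$p_1$.
The open segment from $p_1$ to $p_2$ contains a positive multiple $z$ of $a_1+a_2=(2\eps,\dots,2\eps)$.
The point $z$ is beneath $F_1,\dots,F_d$, and like $p_1$ and $p_2$ it is beneath all other facets of~$P$.
Thus $z$ is interior to~$P$, and so it is beneath every new facet. As $p_2$ lies on the ray from $p_1$
through~$z$, the same holds for~$p_2$.
\end{proof}

\begin{proof}[Proof of the ``if'' part of Theorem~\ref{thm:polytopes}]
We may assume that the dual tree has at least two nodes, and we root it at a leaf.
As the tip of the root we take any vertex that it shares with its child.
Now every simplex has at most two children, and they are attached along facets that contain its tip.

Start with an inscribed simplex for the root. Suppose that a simplex has been placed but its children
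have not. Then its tip lies in no other simplex placed so far, so it is a simple vertex of the current
polytope, and Proposition~\ref{prop:two} places the children. Repeat this until the tree is exhausted.
\end{proof}

This construction uses very little about the sphere. Gonska \& Padrol \cite{GP} asked which polytopes
can be inscribed in every smooth strictly convex body, and they found a family of stacked examples
whose dual trees are paths. In fact all inscribable stacked polytopes qualify.

\begin{corollary}[other convex bodies]
A stacked $d$-polytope whose dual tree has maximal degree at most~$3$ has a realization with all vertices
on the boundary of any given smooth strictly convex body $K\subset\R^d$.
\end{corollary}

\begin{proof}
In the proof of Proposition~\ref{prop:two}, let $\ell=0$ be the tangent hyperplane of $K$ at~$c$.
By strict convexity we may take $\ell>0$ on $K\setminus\{c\}$. By smoothness the ray from $c$ in
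direction $a_i$ enters the interior of~$K$; let $p_i$ be the point where it leaves~$K$.
As $\eps\to0$ we have $\ell(p_i)\to0$, and hence $p_i\to c$. The rest is unchanged.
\end{proof}

\section{A simplex cannot have four neighbors}\label{sec:necessity}

For the ``only if'' part we need two lemmas. The first moves a point of the sphere into a
$3$-dimensional subspace. The second supplies the angle sums that we use there.

\begin{lemma}\label{lem:descent}
Let $v_0,\dots,v_d$ be affinely independent points on a sphere $S\subset\R^d$. Let $w\in S$ have
barycentric coordinates $\lambda_0,\dots,\lambda_d$, where $\lambda_1,\dots,\lambda_d>0$.
Then there is a point $u\in S\cap\aff\{v_0,v_1,v_2,v_3\}$, whose four barycentric coordinates have
signs $(-,+,+,+)$, such that $w$ is an affine combination
\begin{equation}\label{eq:descent}
w\ =\ s\,u\ -\ r\,v_0\ +\ \sum_{m\ge4}\lambda_mv_m\qquad\text{with } s>0 \text{ and } r\ge0 .
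\end{equation}
\end{lemma}

\begin{proof}
The point $(\lambda_1v_1+\lambda_2v_2+\lambda_3v_3)/(\lambda_1+\lambda_2+\lambda_3)$ lies strictly inside~$S$.
The ray from $v_0$ through this point continues until it meets $S$ again, in a point~$u$. Thus
\[
s\,u=\mu v_0+\lambda_1v_1+\lambda_2v_2+\lambda_3v_3
\qquad\text{with } \mu<0 \text{ and } s=\mu+\lambda_1+\lambda_2+\lambda_3>0 .
\]
This gives the affine combination \eqref{eq:descent} with $r=\mu-\lambda_0$.
If $r$ were negative, it would be a convex combination of points of $S$ with positive weights on the
two distinct points $u$ and~$v_0$. Then $w$ would lie strictly inside~$S$.
\end{proof}

Now let a tetrahedron be inscribed in a $2$-sphere, and let $ab$ be one of its edges.
The \emph{wedge} at $ab$ is the intersection of the two facet half-spaces whose boundaries contain~$ab$.
The tangent plane of the sphere at $a$ is transversal to~$ab$, so it cuts the wedge in a sector with apex~$a$.
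We call the opening of this sector the \emph{angle} of the tetrahedron at~$ab$.
Using $b$ instead of $a$ gives the same value, because the reflection that exchanges $a$ and $b$
preserves both the sphere and the wedge.
(These are the dihedral angles of an ideal hyperbolic tetrahedron, for which the next lemma is
well known \cite{Milnor}.)

\begin{lemma}\label{lem:angles}
The six angles of an inscribed tetrahedron sum to~$2\pi$, and the three angles at the edges of any
facet sum to~$\pi$.
\end{lemma}

\begin{proof}
Shift the tangent plane at a vertex slightly into the ball. It then cuts the tetrahedron in a triangle,
whose angles are the angles at the three edges through that vertex. So these sum to~$\pi$.
Adding over the four vertices counts every edge twice, so all six angles sum to~$2\pi$.
The edges of a facet are those that miss the opposite vertex, and they contribute $2\pi-\pi$.
\end{proof}

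By (S1), the vertex set of a node of degree at least~$4$ has the following two properties:
any $d-1$ of its elements form a face of the polytope, and at least four of its $d$-element subsets do
not form facets. Both properties are combinatorial, so they hold in every realization.
Hence the next proposition completes the proof of Theorem~\ref{thm:polytopes}.

\begin{proposition}\label{prop:four}
Let $P$ be a simplicial $d$-polytope inscribed in a sphere~$S$, where $d\ge3$.
Let $V=\{v_0,\dots,v_d\}$ be a set of $d+1$ vertices, any $d-1$ of which form the vertex set of a face of~$P$.
Then at most three of the sets $V\setminus\{v_i\}$ fail to be vertex sets of facets.
\end{proposition}

\begin{proof}
For $i\ne j$ choose an affine function $h_{ij}=h_{ji}$ that vanishes on $V\setminus\{v_i,v_j\}$ and is
positive at all other vertices of~$P$. Applying these functions to a nontrivial affine dependence of $V$
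would show that any two of its coefficients have opposite signs, which is absurd.
So $V$ is an affine basis. In its barycentric coordinates $x_0,\dots,x_d$ we have
\begin{equation}\label{eq:h}
h_{ij}=h_{ij}(v_i)\,x_i+h_{ij}(v_j)\,x_j ,
\end{equation}
with both coefficients positive.

Suppose that $V\setminus\{v_i\}$ is not the vertex set of a facet for any $i\in I:=\{0,1,2,3\}$.
Since $P$ is simplicial, the hyperplane $x_i=0$ then does not support~$P$, so there is a vertex $w_i$
with $x_i(w_i)<0$. As $h_{ij}(w_i)>0$, equation \eqref{eq:h} forces $x_j(w_i)>0$ for all $j\ne i$.

Thus Lemma~\ref{lem:descent} applies to~$w_i$, with $v_i$ in the role of~$v_0$. It yields a point $u_i$
on the $2$-sphere $S\cap\aff\{v_0,v_1,v_2,v_3\}$ such that for all $j\in I\setminus\{i\}$
\begin{equation}\label{eq:u}
x_i(u_i)<0,\qquad x_j(u_i)>0,\qquad h_{ij}(u_i)>0 .
\end{equation}
For the last inequality apply $h_{ij}$ to \eqref{eq:descent}: it vanishes at $v_4,\dots,v_d$, so
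$s\,h_{ij}(u_i)=h_{ij}(w_i)+r\,h_{ij}(v_i)>0$.

From now on we work in the $3$-space $\aff\{v_0,v_1,v_2,v_3\}$. Let $\tau=\conv\{v_0,v_1,v_2,v_3\}$,
and let $\tau_i$ be the tetrahedron obtained from $\tau$ by replacing $v_i$ with~$u_i$.
These five tetrahedra are inscribed in the same $2$-sphere.
For $\{i,j,k,l\}=I$, the edge $v_kv_l$ belongs to $\tau$, $\tau_i$ and~$\tau_j$.
By \eqref{eq:u}, their wedges at this edge lie in the quadrants
\[
\{x_i\ge0,\ x_j\ge0\},\qquad \{x_i\le0,\ x_j\ge0\},\qquad \{x_i\ge0,\ x_j\le0\},
\]
respectively, so they do not overlap. Moreover, $h_{ij}$ vanishes on $v_kv_l$ and is positive at
$v_i,v_j,u_i,u_j$. So apart from their common apex, the three sectors in the tangent plane at $v_k$
lie in an open half-plane whose boundary passes through~$v_k$ (Figure~\ref{fig:sectors}). Hence
\begin{center}
\emph{the angles of $\tau$, $\tau_i$ and $\tau_j$ at the edge $v_kv_l$ sum to less than $\pi$.}
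\end{center}
Add these inequalities over the six edges of~$\tau$. By Lemma~\ref{lem:angles}, the tetrahedron $\tau$
contributes~$2\pi$, and each $\tau_i$ contributes $\pi$ from the three edges of the facet that it shares
with~$\tau$. We obtain $2\pi+4\pi<6\pi$, a contradiction.
\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}
  \fill[black!8]  (0,0) -- (15:2)  arc (15:65:2)   -- cycle;
  \fill[black!22] (0,0) -- (65:2)  arc (65:115:2)  -- cycle;
  \fill[black!8]  (0,0) -- (115:2) arc (115:165:2) -- cycle;
  \draw[dashed] (-2.9,0) -- (2.9,0) node[right] {$h_{ij}=0$};
  \draw[thick] (15:2.2) -- (0,0) -- (65:2.2) (115:2.2) -- (0,0) -- (165:2.2);
  \node at (15:2.55) {$u_j$};
  \node at (65:2.5) {$v_i$};
  \node at (115:2.5) {$v_j$};
  \node at (165:2.55) {$u_i$};
  \node at (40:1.35) {$\tau_j$};
  \node at (90:1.35) {$\tau$};
  \node at (140:1.35) {$\tau_i$};
  \fill (0,0) circle (1.6pt) node[below] {$v_k$};
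\end{tikzpicture}
\caption{The three wedges at the edge $v_kv_l$, cut by the tangent plane at~$v_k$.
Each ray is labeled by the third vertex of the triangle that determines it.}
\label{fig:sectors}
\end{figure}

\end{document}
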